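# Dynamical thermalization of fermionic atoms in a Sinai-oscillator trap: a proof for large atom numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove dynamical thermalization for $L$ repulsive fermionic atoms isolated in a two-dimensional Sinai-oscillator trap, in the limit $L\to\infty$. The Hamiltonian is the many-body Schrödinger operator, with no random matrix elements and no truncation of the orbital basis. For an interaction of fixed range and amplitude $L^{-1/2}\ll U\ll1$, all but an exponentially small fraction of the eigenstates at a given temperature have Fermi-Dirac occupation numbers, orbital by orbital. Slater determinants relax to this distribution on a time of order $1/(U\sqrt L)$, and no faster. The mechanism is dephasing of the orbitals by the mean field of the cloud. We do not reach the much smaller couplings of the Åberg border.

## I. Introduction

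Loschmidt's objection to Boltzmann asks how reversible motion can produce equilibrium. For an isolated quantum system the question takes a sharp form: does a single eigenstate already look thermal [1]? For weakly interacting fermions one examines the occupation numbers $n_k$ of the one-particle orbitals. They equal 0 or 1 in a noninteracting eigenstate, while a thermal state has the Fermi-Dirac values.

Åberg [2] and Jacquod and Shepelyansky [3] argued that many-body chaos begins when the two-body matrix elements exceed the spacing of directly coupled states. The dynamical thermalization conjecture of [3] states that the eigenstates are then thermal. The border was reexamined in [4]. These works rest on estimates and simulations for random matrix elements.

Frahm, Ermann and Shepelyansky [5] tested the conjecture for a system without randomness, namely fermions with a finite-range repulsion in the Sinai-oscillator trap [6]. For 7 atoms on 16 orbitals they found numerically that eigenstates have Fermi-Dirac occupation numbers and that Slater determinants relax to them. To our knowledge neither finding has been proved for any coupling.

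Existing theorems do not cover this problem.

- Weak eigenstate thermalization for translation-invariant lattices [7] concerns local or spatially averaged observables. It holds for free fermions too, so it cannot control individual $n_k$.
- Quadratic Hamiltonians have thermal one-body observables in a basis over which their orbitals are spread [8], but they contain no interaction.
- Kinetic damping of interacting fermions has been derived in [9], for lattices of dimension at least four and short kinetic times.
- Derivations of Hartree-Fock dynamics [10] start from nearly uncorrelated states and do not address eigenstates.

Here we prove both findings of [5] for large $L$ and for the untruncated Hamiltonian. We also show that the exceptional states are exponentially rare, and we determine the order of the relaxation time. The precise statements are Theorems 1 and 2.

The proof has three steps. An entropy bound, in the spirit of [11], shows that almost all states create the same Hartree potential. This potential varies across the cloud and spreads each trap orbital over many others, which brings the idea of [8] into play. Finally, stationarity confines the vector $(n_k)$ near a subspace of small dimension, and in that subspace counting states forces the Fermi-Dirac values.

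Section II treats the one-particle problem and Section III the interacting atoms. Section IV compares our conditions with the Åberg border and with experiments, and Section V discusses the result. The Appendix contains a semiclassical estimate.

## II. One-particle dynamics in the Sinai oscillator

We use the units and parameters of [5]:

$$h=-\tfrac12\Delta+u(\mathbf r),\qquad u(x,y)=\tfrac12(x^2+2y^2),$$

with Dirichlet conditions on the disk of radius 1 centered at $(-\frac12,-\frac12)$. The levels are $\varepsilon_1\le\varepsilon_2\le\dots$, and the orbitals $\varphi_k$ are chosen real.

For $L$ atoms the natural energy is $E=\sqrt L$ and the natural coordinate is $X=\mathbf r/\sqrt E$. Dirichlet-Neumann bracketing [12] gives Weyl's law

$$\#\{k:\varepsilon_k\le xE\}=\Big(\frac{x^2}{2\sqrt2}+o(1)\Big)L, \tag{1}$$

and the upper bound $Cx^2L$ for all $x$.

Fix $b>0$ and put $\beta=b/E$, so that the temperature is any fixed multiple of the Fermi energy. Define

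$$f_k=\frac1{1+e^{\beta(\varepsilon_k-\mu)}},\qquad \sum_kf_k=L,\qquad E_{\rm th}=\sum_k\varepsilon_kf_k,\qquad S_{\rm th}=\sum_k\sigma(f_k),$$

where $\sigma(x)=-x\ln x-(1-x)\ln(1-x)$. By (1), $\beta\mu$ has a finite limit $\alpha$, while $E_{\rm th}$ and $S_{\rm th}$ are of order $EL$ and $L$. The semiclassical density of the cloud is

$$\bar n(\mathbf r)=\frac E\pi\,w(X),\qquad w(X)=\frac1{2b}\ln\big(1+e^{\alpha-bu(X)}\big). \tag{2}$$

Fix $\Lambda\ge1$. Let $P$ project on the $M\le CL$ orbitals with $\varepsilon_k\le\Lambda E$, and let $Q=1-P$. Constants $C$ may depend on $b$ and $\Lambda$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms. Since the heat kernel of $h$ is bounded by the free one,

$$P(\mathbf r,\mathbf r)\le e^\Lambda e^{-h/E}(\mathbf r,\mathbf r)\le CE. \tag{3}$$

The atoms will feel a mean field $\lambda w$. On the range of $P$ define

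$$h_W=P(h+\lambda w)P,\qquad T_s=e^{-ish_W/\lambda},\qquad B_{kl}(s)=|\langle\varphi_k,T_s\varphi_l\rangle|^2 .$$

The matrix $h_W$ is real and symmetric. Hence $B(s)$ is symmetric, even in $s$, and doubly stochastic.

**Lemma 1.** If $\lambda\to\infty$ as $L\to\infty$, then $\|QwP\|_2=o(\sqrt L)$ and

$$\lim_{s\to\infty}\ \limsup_{L\to\infty}\ L^{-1}\|B(s)\|_2^2=0 .$$

*Proof.* We have $[h,g]=-\nabla g\cdot\nabla-\frac12\Delta g$, and $\|\nabla\varphi\|^2\le2\Lambda E\|\varphi\|^2$ on the range of $P$. Each derivative of $w$ gives a factor $E^{-1/2}$. Therefore

$$\|[h,w]P\|\le C,\qquad \|[h,e^{-is'w}]P\|\le C_s\quad(|s'|\le s). \tag{4}$$

By (1), only $o(L)$ columns of $QwP$ have $\varepsilon_l>\Lambda E-\sqrt E$, and their norms are bounded. In the other columns all energy differences exceed $\sqrt E$, so by (4) each has squared norm at most $C/E$. This proves the first claim.

Put $t=s/\lambda$. Duhamel's formula gives

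$$\|e^{-it(h+\lambda w)}P-T_s\|_2\le s\|QwP\|_2,\qquad \|(e^{-it(h+\lambda w)}-e^{-isw}e^{-ith})P\|\le sC_s/\lambda .$$

Thus $T_s=e^{-isw}e^{-ith}P$ up to an error $o(\sqrt L)$ in Hilbert-Schmidt norm. Since $\sum_kB_{kl}^2\le\max_kB_{kl}$, it remains to show

$$\lim_{s\to\infty}\limsup_{L\to\infty}\ \frac1L\sum_{l\le M}\max_{k\le M}|\langle\varphi_k,e^{-isw}\varphi_l\rangle|^2=0. \tag{5}$$

This is proved in the Appendix. ∎

## III. Interacting fermionic atoms in the trap

### Two-body interaction and main results

On antisymmetric functions of $L$ positions let

$$H=H_0+V,\qquad H_0=\sum_ih_i,\qquad V=U\sum_{i<j}\chi(\mathbf r_i-\mathbf r_j),$$

where $U>0$ and $\chi$ is the indicator of $|\mathbf r|\le r_c$. This is the interaction of [5]. We allow $U$ and $r_c\le1$ to depend on $L$, and assume

$$\nu:=r_c^2E\to\infty,\qquad \lambda:=U\nu\to\infty,\qquad \lambda/E\to0. \tag{6}$$

Here $\nu$ measures the number of atoms within the interaction range, and $\lambda$ measures the interaction energy per atom. For the value $r_c=0.2$ of [5], condition (6) reads $L^{-1/2}\ll U\ll1$.

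For a state $\Psi$, let $n_k=\langle\Psi,\hat n_k\Psi\rangle$ be the occupation number of $\varphi_k$. Define the distance from the Fermi-Dirac distribution and the fermionic entropy by

$$D=\frac1L\sum_k(n_k-f_k)^2,\qquad S=\sum_k\sigma(n_k).$$

No averaging over neighboring orbitals is made in $D$. Every Slater determinant of trap orbitals has $S=0$ and $D$ bounded away from zero.

Choose $\delta_L\to0$ with $\delta_L\gg\lambda/E+L^{-1/4}$. A normalized state is called *admissible* if $\langle H\rangle\le(1+\delta_L)E_{\rm th}$. We say that a property holds for *almost all* members of a family if, for some $c>0$ and all large $L$, it fails for a fraction at most $e^{-cL}$.

**Theorem 1 (eigenstates).** Assume (6). Any orthonormal eigenbasis of $H$ contains $e^{S_{\rm th}+o(L)}$ admissible states. For every $\eta>0$, almost all of them satisfy

$$D\le\eta,\qquad |S/S_{\rm th}-1|\le\eta .$$

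**Theorem 2 (relaxation).** Assume (6). There are $e^{S_{\rm th}+o(L)}$ admissible Slater determinants of trap orbitals. Let $D(t)$ refer to such a determinant evolved with $e^{-iHt}$, and let $\eta>0$.

(a) There are $c_0,c_1>0$ such that, for large $L$, every one of them has $D(t)\ge c_0$ for $|t|\le c_1/\lambda$.

(b) For each sufficiently large fixed $s$, almost all of them have $D(s/\lambda)\le\eta$.

(c) Let $J=J_L$ be time intervals with $\lambda|J|\to\infty$, located anywhere. Then almost all of them have $|J|^{-1}\int_JD(t)\,dt\le\eta$. The same holds for every orthonormal family of $e^{S_{\rm th}+o(L)}$ admissible initial states.

### Density of states

Tile the plane by squares of side $r_c$, and let $N_j$ count the atoms in square $j$. Then $V\le CU\sum_jN_j^2$. With Neumann conditions, $N$ fermions in one square have kinetic energy at least $cN(N-1)/r_c^2$, as in [13]. Hence

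$$0\le V\le CU(L+r_c^2H_0)\le C\frac\lambda E(H_0+EL). \tag{7}$$

Let $\rho_0$ be the free grand canonical state with parameters $\beta,\mu$. In it the $\hat n_k$ are independent Bernoulli variables with means $f_k$.

By the local central limit theorem, the atom number equals $L$ with probability at least $cL^{-1/2}$. By Chebyshev's inequality, $|H_0-E_{\rm th}|>\delta_LE_{\rm th}/2$ has probability at most $C/(\delta_L^2L)=o(L^{-1/2})$. Each $L$-atom determinant inside this energy window has weight $e^{-S_{\rm th}+o(L)}$, so the window contains at least $e^{S_{\rm th}-o(L)}$ determinants. By (7) they are admissible. By (7) and the min-max principle, $H$ has at least as many admissible eigenstates.

Now let $\rho$ be the uniform mixture of $d$ orthonormal admissible states, and let $\rho(t)$ be its evolution. Since $V\ge0$ and $H$ is conserved, the relative entropy satisfies, for all $t$,

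$$0\le S(\rho(t)\|\rho_0)=S_{\rm th}-\ln d+\beta\big({\rm tr}\,\rho(t)H_0-E_{\rm th}\big)\le S_{\rm th}-\ln d+C\delta_LL. \tag{8}$$

This gives $d\le e^{S_{\rm th}+o(L)}$ and proves the counting statements in both theorems.

Equation (8) also shows that any family of $e^{S_{\rm th}-o(L)}$ such states has relative entropy $o(L)$ at all times. We exploit this through the standard entropy inequality

$${\rm tr}\,\rho Y\le S(\rho\|\rho')+\ln{\rm tr}\,\rho'e^Y. \tag{9}$$

### Spatial density and mean field

The potential felt by atom $i$ is $\Phi_i=U\sum_{j\ne i}\chi(\mathbf r_i-\mathbf r_j)$. Its mean-field value is $W(\mathbf r_i)$, where $W=U\pi r_c^2\bar n=\lambda w$. Put

$$\mathcal B=\frac1{\lambda L}\sum_i|\Phi_i-W(\mathbf r_i)| .$$

**Lemma 2.** For any sequence of $L$-atom states with $S(\rho\|\rho_0)=o(L)$, we have ${\rm tr}\,\rho\mathcal B\to0$.

*Proof.* Fix a small $\theta>0$ and tile the plane by squares of side $a=\theta r_c$. In this proof $N_j$ counts the atoms in these squares. Let $u_j=u(\mathbf r^{(j)})$ be the minimum of $u$ on square $j$.

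*Step 1: a product reference state.* Remove the disk, replace $u$ by $u_j$, and impose Neumann conditions on every square. This lowers $h$ as a quadratic form. The new levels are $u_j+\pi^2|n|^2/(2a^2)$, with $n\in\mathbb N_0^2$. Let $\rho'$ be the corresponding grand canonical state at the same $\beta,\mu$.

Since $a^2E\to\infty$ and $a/\sqrt E\to0$, sums over these levels are Riemann sums for phase-space integrals. Together with (1), this shows that the logarithms of the two partition functions differ by $o(L)$. Therefore $S(\rho\|\rho')\le S(\rho\|\rho_0)+o(L)=o(L)$.

Under $\rho'$ the $N_j$ are independent sums of Bernoulli variables. The same Riemann sums show that their means obey

$$\bar N_j\le C\nu e^{-\beta u_j},\qquad |\bar N_j-a^2\bar n(\mathbf r^{(j)})|\le o(\nu)e^{-\beta u_j}. \tag{10}$$

*Step 2: concentration of the counts.* For all real $y$,

$$\ln\langle e^{y(N_j-\bar N_j)}\rangle_{\rho'}\le C\nu y^2 .$$

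For $y\le1$ the left side is at most $\bar N_j(e^y-1-y)\le\bar N_jy^2$. For $y\ge1$ it is at most $\sum\ln(1+e^{y+\beta(\mu-\varepsilon)})$, summed over the levels $\varepsilon$ of the square. At most $C(1+\nu z)$ of these have $\beta\varepsilon\le z$, which gives the bound.

Hence $Y_j=c(N_j-\bar N_j)^2/\nu$ satisfies $\langle e^{2Y_j}\rangle_{\rho'}\le2$ for a small $c>0$. If $\bar N_j\le1$, separating the event $N_j=0$ and using Cauchy-Schwarz gives $\langle e^{Y_j}\rangle_{\rho'}\le1+C\bar N_j^{1/2}$. By (10),

$$\sum_j\ln\langle e^{Y_j}\rangle_{\rho'}\le C\sum_j\min(1,\bar N_j^{1/2})\le C\frac E{a^2}\ln\nu=C\frac{L\ln\nu}{\theta^2\nu}=o(L).$$

Put $d_j=N_j-a^2\bar n(\mathbf r^{(j)})$. Equations (9) and (10) now give

$$\Big\langle\sum_jd_j^2\Big\rangle_\rho=o(\nu L),\qquad \Big\langle\sum_jN_j^2\Big\rangle_\rho\le C\nu L. \tag{11}$$

*Step 3: counting neighbors.* For an atom $i$ in square $j$, the number $\Phi_i/U+1$ lies between the counts in two unions of squares around $j$, both of area $\pi r_c^2(1+O(\theta))$. Over a distance $O(r_c)$, the density $\bar n$ changes by $o(E)$. Hence

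$$|\Phi_i-W(\mathbf r_i)|/U\le\sum_{j'\sim j}|d_{j'}|+C\theta\nu+o(\nu),$$

where $j'\sim j$ runs over $O(\theta^{-2})$ nearby squares. Sum over $i$ and apply Cauchy-Schwarz with (11). This yields $\limsup{\rm tr}\,\rho\mathcal B\le C\theta$. Now let $\theta\to0$. ∎

### Time evolution of the density matrix

Let $\gamma(t)$ be the one-body density matrix of $e^{-iHt}\Psi$. It satisfies $0\le\gamma\le1$ and ${\rm tr}\,\gamma=L$. Write $\gamma_P=P\gamma P$.

**Lemma 3.** For every state of finite energy, every $t$ and every $s\ge0$,

$$\frac1L\big\|\gamma_P(t+s/\lambda)-T_s\gamma_P(t)T_s^\dagger\big\|_2^2\le\lambda\int_t^{t+s/\lambda}\xi(t')\,dt', \tag{12}$$

where $\xi(t)=C\big(\langle\mathcal B\rangle_t^{1/2}+L^{-1/2}\|QwP\|_2\big)$.

*Proof.* Let $A=PAP$ be Hermitian with $\|A\|\le1$, and let $A_i$ denote $A$ acting on atom $i$. For fixed $\mathbf r_j$ the wave function is antisymmetric in the other atoms. On such functions, a sum of copies of a positive one-body operator is bounded by the trace of that operator. By (3),

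$$\sum_i\langle A_i\Phi_iA_i\rangle\le UL\sup_{\mathbf r}{\rm tr}\big(A\chi(\cdot-\mathbf r)A\big)\le C\lambda L. \tag{13}$$

The exact equation of motion is

$$\frac d{dt}{\rm tr}\,A\gamma=i\,{\rm tr}\,\gamma[h_W,A]+i\,{\rm tr}\,\gamma(QWA-AWQ)+i\sum_i\big\langle[\Phi_i-W(\mathbf r_i),A_i]\big\rangle .$$

The second term is at most $2\sqrt L\,\lambda\|QwP\|_2$ in modulus. By Cauchy-Schwarz and (13), the third is at most

$$2\Big(\sum_i\langle|\Phi_i-W(\mathbf r_i)|\rangle\Big)^{1/2}\Big(\sum_i\big\langle A_i(\Phi_i+W(\mathbf r_i))A_i\big\rangle\Big)^{1/2}\le C\lambda L\langle\mathcal B\rangle^{1/2}.$$

Let $A$ evolve with $h_W$, which cancels the first term. Integrate in time and take the supremum over $A$. The difference in (12) then has trace norm at most $\lambda L\int\xi$. Its operator norm is at most 1, so its squared Hilbert-Schmidt norm obeys the same bound. ∎

### Thermalization and entropy of eigenstates

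From now on $n$, $f$ and $\hat n$ denote vectors with components $k\le M$. For an admissible state, at any time, the remaining orbitals contribute to $D$ at most

$$\frac1L\sum_{k>M}(n_k+f_k)\le\frac{\langle H_0\rangle+E_{\rm th}}{\Lambda EL}\le\frac{C_0}\Lambda , \tag{14}$$

where $C_0$ does not depend on $\Lambda$.

Fix an integer $R\ge2$. By Lemma 1, for every sufficiently large fixed $s$,

$$\sum_{j=1}^{R-1}\|B(js)\|_2^2\le(R^{-3}+o(1))L .$$

Let $\mathcal C\subset\mathbb R^M$ be spanned by $f$ and by all eigenvectors of these $R-1$ matrices whose eigenvalues exceed $1/R$ in modulus. Let $\Pi$ project on $\mathcal C$, and put $\Pi^\perp=1-\Pi$. Then

$$\dim\mathcal C\le(R^{-1}+o(1))L,\qquad \|B(js)\Pi^\perp\|\le1/R\quad(0<|j|<R). \tag{15}$$

The subspace $\mathcal C$ does not depend on the state. We bound the two components of $n-f$ separately.

*The component orthogonal to $\mathcal C$.* For $0\le j<R$ define

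$$x_j=\Pi^\perp{\rm diag}\big(T_{js}\gamma_P(t)T_{js}^\dagger\big),\qquad G_j=T_{js}^\dagger\hat x_jT_{js},$$

where $\hat x_j$ is the diagonal matrix with entries $x_j$. Then

$${\rm tr}\,G_j\gamma_P(t)=\|x_j\|^2,\qquad {\rm tr}\,G_iG_j=\langle x_i,B((i-j)s)x_j\rangle .$$

By (15), $\|\sum_jG_j\|_2^2\le2\sum_j\|x_j\|^2$. Since $\|\gamma_P\|_2^2\le L$, Cauchy-Schwarz gives

$$\sum_{j=0}^{R-1}\|x_j\|^2\le2L. \tag{16}$$

Put $t_j=t+js/\lambda$. By Lemma 3, $x_j$ approximates $\Pi^\perp n(t_j)$. Also $\Pi^\perp f=0$, and $\|\Pi(n-f)\|^2\le\langle\|\Pi(\hat n-f)\|^2\rangle$ by Jensen's inequality. With (14) and (16), every admissible state therefore satisfies

$$\frac1R\sum_{j=0}^{R-1}D(t_j)\le\frac{C_0}\Lambda+\frac4R+2\lambda\int_t^{t_R}\xi+\frac1{RL}\sum_{j=0}^{R-1}\big\langle\|\Pi(\hat n-f)\|^2\big\rangle_{t_j}. \tag{17}$$

*The component in $\mathcal C$.* Let $z$ be a standard Gaussian vector in $\mathcal C$. Hoeffding's lemma gives

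$$\big\langle e^{\|\Pi(\hat n-f)\|^2}\big\rangle_{\rho_0}=\mathbb E_z\big\langle e^{\sqrt2\,z\cdot(\hat n-f)}\big\rangle_{\rho_0}\le\mathbb E_ze^{\|z\|^2/4}=2^{\dim\mathcal C/2}.$$

By (9), every state $\rho$ then obeys

$${\rm tr}\,\rho\,\|\Pi(\hat n-f)\|^2\le S(\rho\|\rho_0)+\tfrac12\dim\mathcal C. \tag{18}$$

Now take orthonormal families of at least $e^{S_{\rm th}-o(L)}$ admissible states, along any subsequence of $L$, and average (17) over the family. By (8), the relative entropy is $o(L)$ uniformly in time. Lemmas 1 and 2 with Jensen's inequality show that the average of $\xi$ tends to zero, also uniformly in time. The term containing $\xi$ therefore vanishes in the limit, because $\lambda(t_R-t)=Rs$ is fixed. Using (15) and (18), we obtain

$$\limsup_{L\to\infty}\ \sup_t\ \frac1R\sum_{j=0}^{R-1}\overline{D(t_j)}\le\frac{C_0}\Lambda+\frac5R , \tag{19}$$

where the bar denotes the family average.

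*Proof of Theorem 1.* Suppose that the admissible eigenstates with $D>\eta$ do not form an exponentially small fraction. Then, along a subsequence, there are at least $e^{S_{\rm th}-o(L)}$ of them. Apply (19) to this family. Since $D$ is constant in time for an eigenstate, we get $\eta\le C_0/\Lambda+5/R$. This is false for large $\Lambda$ and $R$.

For the entropy, use $\sigma(x)\le yx+e^{-y}$ with $y=\varepsilon_k/(\sqrt\Lambda E)$. By the energy bound and the upper bound after (1), the orbitals $k>M$ contribute at most $C_1L/\sqrt\Lambda$ to either $S$ or $S_{\rm th}$, with $C_1$ independent of $\Lambda$. On the other $M\le CL$ orbitals, use the uniform continuity of $\sigma$. Thus $|S-S_{\rm th}|/L$ is arbitrarily small when $D$ is small enough. ∎

### Thermalization in time

*Proof of Theorem 2(c).* Integrate the inequality in (19) over $t\in J$. Since $D\le2$, shifting $J$ by at most $Rs/\lambda$ changes the time average of $D$ by $O(Rs/(\lambda|J|))$, which tends to zero. Hence every family of at least $e^{S_{\rm th}-o(L)}$ orthonormal admissible states has

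$$\limsup_{L\to\infty}\frac1{|J|}\int_J\overline{D(t)}\,dt\le\frac{C_0}\Lambda+\frac5R .$$

Applied to the exceptional initial states, this gives the same contradiction as above.

*Proof of (b).* Choose $\Lambda$ and $R$ with $C_0/\Lambda+5/R<\eta$, and take any $s$ large enough for (15). For a determinant, $\gamma_P(0)$ is diagonal, so ${\rm diag}(T_s\gamma_P(0)T_s^\dagger)=B(s)n(0)$. By (15) and the symmetry of $B(s)$,

$$\|\Pi^\perp B(s)n(0)\|^2\le L/R^2 .$$

Use this in place of (16). The argument leading to (19) then gives $\limsup\overline{D(s/\lambda)}\le C_0/\Lambda+5/R<\eta$ for every family of at least $e^{S_{\rm th}-o(L)}$ admissible determinants. So the exceptional determinants form an exponentially small fraction.

*Proof of (a).* Take $\Lambda=1$ and let $A$ be diagonal in the orbitals, so that $[h,A]=0$. By (7), $\sum_i\langle\Phi_i\rangle=2\langle V\rangle\le C\lambda L$ at all times. Cauchy-Schwarz and (13) give

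$$\Big|\frac d{dt}{\rm tr}\,A\gamma\Big|=\Big|\sum_i\langle[\Phi_i,A_i]\rangle\Big|\le C\lambda L .$$

Hence $\|n(t)-n(0)\|^2\le\sum_{k\le M}|n_k(t)-n_k(0)|\le C\lambda L|t|$. On the other hand, $M$ is of order $L$, the $f_k$ with $k\le M$ are bounded away from 0 and 1, and $n_k(0)\in\{0,1\}$. Thus $\|n(0)-f\|^2\ge cL$, and the triangle inequality proves (a). ∎

## IV. Estimates for cold atom experiments

In physical units, $\lambda\hbar\omega_x$ is the scale of the mean-field shift of one atom. The last two conditions in (6) say that this shift is large compared with the trap quantum and small compared with the Fermi energy. For $10^5$ atoms the two scales differ by a factor of several hundred. The relaxation time is of order $1/(\lambda\omega_x)$. It is shorter than a trap period, and the rate is linear in $U$, unlike the quadratic golden-rule rates measured in [5].

The first condition in (6) says that the interaction range is large compared with the Fermi wavelength. This holds for any fixed $r_c$ as $L\to\infty$, and it also allows $r_c\to0$. It suits soft-core interactions, but not bare van der Waals forces in a dilute gas. The simulations of [5] have $\nu\approx0.1$, so they lie outside our asymptotic regime.

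At fixed range and fixed filling of the truncated basis, the Åberg border estimated in [5] scales as $U_c\propto L^{-3}$. Our sufficient condition is $U\gg L^{-1/2}$. Both scales vanish for large $L$, but thermalization between them is not settled here.

## V. Discussion

For the many-body Schrödinger operator of the Sinai-oscillator trap, we have proved the two phenomena observed in [5]. Almost all eigenstates have the Fermi-Dirac occupation numbers and the thermal entropy, and almost all Slater determinants relax to these occupation numbers. The interaction carries a vanishing fraction of the energy, yet it raises the entropy $S$ of an eigenstate from 0 to $S_{\rm th}$.

Loschmidt's reversals and Poincaré recurrences remain possible. By Theorem 2(c), for almost all initial determinants they occupy only a small fraction of any prescribed time interval much longer than $1/\lambda$.

The proof never uses one-particle chaos, and it applies unchanged if the disk is removed. In the regime (6), the Fermi-Dirac test on trap orbitals is passed because the mean field mixes these orbitals. Passing that test therefore need not signal many-body chaos. We have not proved Wigner-Dyson level statistics, or thermal occupation of the self-consistent Hartree orbitals. Those questions, and the range $\lambda\lesssim1$ where the disk should matter, require control of times much longer than $1/\lambda$.

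## Appendix. Spreading of the orbitals

We prove (5). Put $\hbar=1/E$. In the coordinate $X$, and away from the disk, $h$ equals $h_0=\hbar^{-1}{\rm Op}(\mathsf h)$. Here $\mathsf h=p^2/2+u(X)$ and Op is Weyl quantization. The disk shrinks to the point $X=0$.

We use three standard facts [14]: the composition formula, pseudolocality, and the bound $\|{\rm Op}(g)\|\le C\sup|g|+O(\hbar^{1/2})$. All three are uniform on bounded sets of symbols.

*Cutoffs.* Fix a small $a>0$. Choose $\zeta\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $a\le|X|\le1/a$. By (3), and since $\langle\varphi_l,u(X)\varphi_l\rangle\le\Lambda$,

$$\sum_{l\le M}\|(1-\zeta)\varphi_l\|^2\le Ca^2L .$$

At most $Ca^2L$ levels lie below $aE$. Since $a$ is arbitrary, it suffices to show that $\langle\varphi_k,\zeta e^{-isw}\varphi_l\rangle\to0$ as first $L\to\infty$ and then $s\to\infty$, uniformly in $k\le M$ and $a\le\varepsilon_l/E\le\Lambda$.

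Choose $\kappa\in C_c^\infty((0,\infty))$ with $0\le\kappa\le1$ and $\kappa=1$ near $[a,\Lambda]$. Put $g=\zeta e^{-isw}\kappa(\mathsf h)$, and let $g_t$ be $g$ composed with the classical oscillator flow. There is $\tau>0$, independent of $s$, such that the supports of $g_t$ for $0\le t\le\tau$ avoid $X=0$.

Let $\zeta_1\in C_c^\infty(\mathbb R^2\setminus\{0\})$ equal 1 near ${\rm supp}\,\zeta$ and near the spatial projections of these supports. Put $\psi_l=\zeta_1\varphi_l$. For large $L$, the function $(h_0-\varepsilon_l)\psi_l=[h_0,\zeta_1]\varphi_l$ has bounded norm and is supported away from those sets.

The symbol $\zeta e^{-isw}(1-\kappa(\mathsf h))$ is $\mathsf h-\varepsilon_l/E$ times a bounded symbol. The composition formula therefore gives

$$\langle\varphi_k,\zeta e^{-isw}\varphi_l\rangle=F(0)+O(\hbar),\qquad F(t)=\langle\psi_k,{\rm Op}(g_t)\psi_l\rangle .$$

*Averaging along the flow.* Since $\mathsf h$ is quadratic, $\frac d{dt}{\rm Op}(g_t)=i[h_0,{\rm Op}(g_t)]$ exactly. By pseudolocality, $F'=i\omega F+O(\hbar)$ with $\omega=\varepsilon_k-\varepsilon_l$. Hence

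$$F(0)=\langle\psi_k,{\rm Op}(\bar g)\psi_l\rangle+O(\hbar),\qquad \bar g=\frac1\tau\int_0^\tau e^{-i\omega t}g_t\,dt .$$

For fixed $s$, the symbols $\bar g$ form a bounded set as $\omega$ varies. It remains to prove that

$$\sup_{z\in K,\ \omega\in\mathbb R}\Big|\int_0^\tau\zeta(X_z(t))\,e^{-i[s\,w(X_z(t))+\omega t]}\,dt\Big|\to0\qquad(s\to\infty). \tag{20}$$

Here $X_z(t)$ is the orbit starting at the phase-space point $z$. The set $K={\rm supp}\,\kappa(\mathsf h)$ is compact and excludes $z=0$.

*The oscillatory integral.* Along any orbit with $z\ne0$,

$$u(X_z(t))=a_0+a_1\cos(2t+\vartheta_1)+a_2\cos(2\sqrt2\,t+\vartheta_2),\qquad(a_1,a_2)\ne(0,0).$$

By (2), $w$ is a strictly decreasing analytic function of $u$. Thus $t\mapsto w(X_z(t))$ is analytic, bounded and nonconstant, and its second derivative has finitely many zeros in $[0,\tau]$.

Remove intervals of arbitrarily small total length around these zeros. On the remaining intervals the second derivative is bounded away from zero, also for initial points near $z$. Van der Corput's second-derivative test [15] bounds their contribution by $O(s^{-1/2})$, uniformly in $\omega$. A finite cover of $K$ proves (20), and hence (5). ∎
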